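\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\floatstyle{ruled}
\newfloat{algo}{H}{lop}
\floatname{algo}{Algorithm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{E}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\newcommand{\tO}{\tilde O}
\newcommand{\tH}{\tilde H}
\newcommand{\tM}{\tilde M}
\newcommand{\tdelta}{\tilde\delta}

\title{Sketching and Streaming Entropy \\ via a Poisson Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Harvey, Nelson and Onak that Shannon entropy has near-optimal sketches, with additive or multiplicative error, on streams with insertions and deletions. The proof rests on one random variable, a Poisson sum whose Laplace transform is a one-line integral. It needs no interpolation, no fractional moments, and no stable law other than the Cauchy distribution. It also lowers the space for multiplicative approximation to $\tO(\eps^{-2})+O(\log n)$ words, even when frequencies may be negative.
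\end{abstract}

\section{Introduction}

A vector $A\in\mathbb Z^n$ undergoes $m$ insertions and deletions, and we want the entropy $H$ of the distribution proportional to $|A_i|$. Harvey, Nelson and Onak~\cite{HNO} showed that, given a random oracle, a sketch of $\tO(\eps^{-2}\log m)$ words determines $H$ up to an additive $\eps$, or up to a factor $1+\eps$, provided the final vector is nonnegative. Negative entries cost them a further factor $O(\log m)$, and so does removing the oracle. We reprove all of these bounds.

\paragraph{Motivation.}
Entropy is a standard statistic for detecting anomalies in network traffic~\cite{LCD}, and signed vectors arise as soon as two streams are compared~\cite{LZ12}. The proof in~\cite{HNO} estimates several moments of order close to $1$ and extrapolates from Chebyshev nodes. It needs bounds on high derivatives of Tsallis entropy, sharp moment estimators based on skewed stable laws, and two algorithms for residual moments. A much shorter argument is known for one case, additive error on nonnegative vectors~\cite{CC}. We know of no comparable proof of the whole theorem, and the extrapolation remains in use~\cite{JWZ,GLWYZ}.

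\paragraph{Our Techniques.}
We use an explicit random variable $X\ge0$ with
\[
\E e^{-aX}=\exp\big(-a\log(1+K/a)\big),
\]
where $K$ is a large parameter. Summed over the entries of a distribution, the exponent $a\log(1+K/a)$ gives $H+\log K$, up to an error $1/K$. This already handles nonnegative vectors. For signed vectors we multiply each coefficient by a Cauchy variable, which turns the Laplace transform into the expectation of a cosine and makes the signs irrelevant. The resulting estimate has small relative error unless $H$ is small. To cover that case we subtract one coordinate, apply the same estimate to the remainder, and use the chain rule.

Most of the ingredients have a history. Reading entropy off an exponential moment is the idea of Clifford and Cosma~\cite{CC}. Our $X$ is an elementary nonnegative substitute for their skewed stable variable, which is the limit in law of $\log K-X$. The cosine estimator is due to Kane, Nelson and Woodruff~\cite{KNW}. The exponent of $X$ is a standard Bernstein function, and multiplying by a Cauchy variable is an instance of Bochner's subordination~\cite{SSV}. Pettie and Wang~\cite{PW} develop sketches from L\'evy processes in general, subordination included; see also~\cite{GBD}. Treating a heavy element separately goes back at least to~\cite{CCM}, and we locate and delete it essentially as in~\cite{HNO}, using one row of a count-min sketch~\cite{CM}. Our contribution is the choice of $X$ and the observation that, with it, these few steps prove the entire theorem.

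\paragraph{Multiplicative Entropy Estimation.}
For insertion-only streams, Chakrabarti, Cormode and McGregor~\cite{CCM} use $O(\eps^{-2}\log m)$ words and prove that $\tilde\Omega(\eps^{-2})$ bits are necessary. Bhuvanagiri and Ganguly~\cite{BG} allow deletions, with a cubic dependence on $1/\eps$. The bounds of~\cite{HNO} are $\tO(\eps^{-2}\log m)$ words for nonnegative vectors and $\tO(\eps^{-2}\log^2m)$ words for signed ones. We obtain $\tO(\eps^{-2})+O(\log n)$ words in both cases. To our knowledge this bound has not been stated before.

\paragraph{Additive Entropy Estimation.}
For nonnegative vectors, Li and Zhang~\cite{LZ11} and Clifford and Cosma~\cite{CC} reduced the space to $O(\eps^{-2})$ words, which is optimal up to a factor $\log(1/\eps)$ when $m$ is polynomial in $n$~\cite{KNW}. We recover this bound. For signed vectors we recover the bound $\tO(\eps^{-2}\log^2m)$ of~\cite{HNO}. Li and Zhang~\cite{LZ12} approach the signed case differently, through a finite difference of two correlated moment estimates.

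\paragraph{Other Information Statistics.}
The paper~\cite{HNO} also contains algorithms for R\'enyi and Tsallis entropy, which we neither use nor reprove. Its theorem on the convergence of R\'enyi entropy to $H$ is not needed either, but it has a three-line proof, given in Appendix~\ref{app:renyi}.

\section{Preliminaries}

The vector $A\in\mathbb Z^n$ starts at zero and receives at most $m$ updates $A_i\leftarrow A_i\pm1$, where $m\ge n$. Larger updates are allowed if $m$ bounds the sum of their absolute values. We assume that the final vector is nonzero. It is promised to be nonnegative in the \emph{strict turnstile model}, and is unrestricted in the \emph{general update model}. A \emph{linear sketch} stores \emph{counters}, which are linear forms in $A$ with coefficients drawn from a random oracle. A word has $O(\log m)$ bits, and $\tO$ hides powers of $\log\log m+\log(1/\eps)$.

By padding, we take $n\ge16$ to be a power of two. We also take $\eps\ge1/m$, since otherwise $A$ itself fits in $1/\eps$ words. Logarithms are natural, and $a=b\pm c$ means $|a-b|\le c$.

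A nonzero $B\in\mathbb R^n$ defines the distribution $x_i=|B_i|/\norm B$ and the entropy $H(B)=\sum_i x_i\log(1/x_i)\le\log n$. Let $h(p)$ be the entropy of $(p,1-p)$. If $B'$ is $B$ with coordinate $j$ set to zero and $p=1-x_j>0$, the chain rule reads
\begin{equation}\label{eq:chain}
H(B)=h(p)+p\,H(B').
\end{equation}
We use two bounds on $h$:
\begin{equation}\label{eq:h}
h(p)\le p\log(e/p)\qquad\text{and}\qquad |h(p)-h(q)|\le h(|p-q|).
\end{equation}
The first is $(1-p)\log\frac1{1-p}\le p$, and its right side increases on $(0,1]$. The second holds because $h$ is concave, so its increment over an interval of length $d$ lies between $h(1)-h(1-d)=-h(d)$ and $h(d)-h(0)=h(d)$.

A standard Cauchy variable $C$ has $\E e^{\mathrm itC}=e^{-|t|}$. Hence, for independent copies $C_i$, the sum $\sum_iB_iC_i$ is distributed as $\norm B\,C$. Since $|C|$ has median $1$ and positive density there, Chebyshev's inequality gives the following.

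\begin{fact}[Indyk \cite{Indyk}]\label{fact:l1}
The median of the absolute values of $O(\eta^{-2})$ independent counters $\sum_iB_iC_i$ is $(1\pm\eta)\norm B$ with probability at least $19/20$.
\end{fact}

\section{Estimating Shannon Entropy}

\subsection{Overview}

\begin{theorem}\label{thm:main}
Let $0<\eps\le1/2$ and $H=H(A)$. There are linear sketches that, with probability at least $3/4$, return
\begin{enumerate}
\item[(a)] $H\pm\eps$ in the strict turnstile model, using $O(\eps^{-2})$ words;
\item[(b)] $H\pm\eps$ in the general update model, using $\tO(\eps^{-2}\log^2m)$ words;
\item[(c)] $(1\pm\eps)H$ in the general update model, using $\tO(\eps^{-2})+O(\log n)$ words.
\end{enumerate}
Without a random oracle, each bound grows by a factor $O(\log m)$.
\end{theorem}

Each algorithm has an error parameter $\eta$, which is at least $m^{-O(1)}$ and at most a small absolute constant. Throughout, $K=\lceil1/\eta\rceil$. We first work with real coefficients, count counters, and obtain success probability at least $17/20$. Appendices~\ref{app:bits} and~\ref{app:prg} supply the routine steps of fitting each counter into a word and removing the oracle.

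\subsection{The Poisson Sum}

Let $N$ be Poisson with mean $K$, let $E_1,E_2,\dots$ be exponential with mean $1$, and let $U_1,U_2,\dots$ be uniform on $(0,K)$, all independent. Define
\[
X=\sum_{\ell=1}^N\frac{E_\ell}{U_\ell}
\qquad\text{and}\qquad
\psi(a)=\int_0^K\frac{a}{a+u}\,du=a\log\Big(1+\frac Ka\Big),\quad \psi(0)=0.
\]

\begin{lemma}\label{lem:poisson}
Let $x$ be a distribution on $[n]$ with entropy $H$, let $X_1,\dots,X_n$ be independent copies of $X$, and put $F(\sigma)=\sum_i\psi(\sigma x_i)$. Then for all $\sigma>0$,
\begin{align}
\E\exp\Big(-\sigma\sum_ix_iX_i\Big)&=e^{-F(\sigma)},\label{eq:laplace}\\
0\le \frac{F(\sigma)}{\sigma}-H-\log\frac K\sigma&\le\frac\sigma K.\label{eq:entropy}
\end{align}
Moreover, $F(c\sigma)$ lies between $F(\sigma)$ and $cF(\sigma)$ for every $c>0$.
\end{lemma}

\begin{proof}
For $a\ge0$ we have $\E e^{-aE_1/U_1}=\E\frac{U_1}{U_1+a}=1-\psi(a)/K$. Since $\E z^N=e^{-K(1-z)}$, it follows that $\E e^{-aX}=e^{-\psi(a)}$, and independence gives \eqref{eq:laplace}. For \eqref{eq:entropy}, write
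\[
\frac{F(\sigma)}\sigma=\sum_ix_i\log\frac K{\sigma x_i}+\sum_ix_i\log\Big(1+\frac{\sigma x_i}K\Big).
\]
The first sum is $H+\log(K/\sigma)$ and the second lies in $[0,\sigma/K]$. Finally, the integral shows that $\psi$, and hence $F$, is increasing, concave and zero at zero. This gives the last claim.
\end{proof}

\subsection{Additive Approximation in the Strict Turnstile Model}

Below, $X_{ri}$ and $C_{ri}$ denote independent copies of $X$ and $C$.

\begin{algo}
\begin{enumerate}
\item Maintain $M=\sum_iA_i$ and $Y_r=\sum_iA_iX_{ri}$ for $1\le r\le k=\lceil80/\eta^2\rceil$.
\item Return $-\log\big(\frac1k\sum_re^{-Y_r/M}\big)-\log K$.
\end{enumerate}
\caption{Entropy of a nonnegative vector, with the estimator of \cite{CC}.}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By \eqref{eq:laplace}, the variable $e^{-Y_r/M}$ has mean $e^{-F(1)}$ and second moment $e^{-F(2)}$. By \eqref{eq:entropy}, the ratio of the second moment to the squared mean is $e^{2F(1)-F(2)}\le4e^{2/K}\le5$. Chebyshev's inequality shows that the average in Step~2 is $(1\pm\eta)e^{-F(1)}$ with probability at least $19/20$. The output is then $F(1)-\log K\pm2\eta=H\pm3\eta$. Take $\eta$ to be a small constant times $\eps$.
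\end{proof}

\section{Modifications for General Update Streams}

We now sketch an arbitrary vector $B$. A cosine replaces the exponential, and we evaluate it at a scale where its mean is bounded away from $0$ and $1$. The same counters serve for all scales. Put
\[
L=\log(nK),\qquad \Lambda=\log(8KL)=O\big(\log(1/\eta)+\log\log m\big),
\]
and let $\mathcal S$ be the set of powers of two in $[1/(8L),1]$. Thus $|\mathcal S|=O(\log\log m)$, and $\log(K/\sigma)\le\Lambda$ for $\sigma\in\mathcal S$.

\begin{algo}
\begin{enumerate}
\item Maintain $Y_r=\sum_iB_iC_{ri}X_{ri}$ for $1\le r\le k=\lceil20|\mathcal S|/\eta^2\rceil$.
\item Independently, compute the estimate $\tM$ of $\norm B$ from Fact~\ref{fact:l1}.
\item Find $\sigma\in\mathcal S$ for which $\varphi(\sigma)=\frac1k\sum_r\cos(\sigma Y_r/\tM)$ lies in $[0.3,0.7]$.
\item Return $\tM$ and $\tH=-\sigma^{-1}\log\varphi(\sigma)-\log(K/\sigma)$. If $\tM=0$ or there is no such $\sigma$, set $\tH=0$.
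\end{enumerate}
\caption{Norm and entropy of a signed vector.}\label{alg:signed}
\end{algo}

\begin{lemma}\label{lem:signed}
Algorithm~\ref{alg:signed} uses $O(\eta^{-2}\log\log m)$ counters. For each fixed $B\ne0$, with probability at least $9/10$,
\[
\tM=(1\pm\eta)\norm B\qquad\text{and}\qquad\tH=H(B)\pm O(\eta)\big(H(B)+\Lambda\big).
\]
\end{lemma}

\begin{proof}
Let $M=\norm B$, and let $F$ be the function of Lemma~\ref{lem:poisson} for the distribution of $B$. Averaging first over the Cauchy variables and then using \eqref{eq:laplace}, we get for $t>0$
\[
\E\cos(tY_r)=\E\exp\Big(-t\sum_i|B_i|X_{ri}\Big)=e^{-F(tM)}.
\]
With probability at least $19/20$ we have $\tM=(1\pm\eta)M$; condition on such a value. Then $F(\sigma M/\tM)=(1\pm2\eta)F(\sigma)$ by Lemma~\ref{lem:poisson}. As $ue^{-u/2}\le1$, this gives $\E\varphi(\sigma)=e^{-F(\sigma)}\pm2\eta$. A cosine has variance at most $1$, so by Chebyshev's inequality and a union bound, with probability at least $19/20$,
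\[
\varphi(\sigma)=e^{-F(\sigma)}\pm3\eta\qquad\text{for all }\sigma\in\mathcal S.
\]

Step~3 then succeeds. Indeed, \eqref{eq:entropy} gives $F(1)\ge\log K\ge1$, while the smallest $\sigma\in\mathcal S$ is at most $1/(4L)$ and so has $F(\sigma)\le\sigma(L+1)+\sigma\log(1/\sigma)\le\frac12+\frac1e<1$. Since $F(2\sigma)\le2F(\sigma)$, some $\sigma\in\mathcal S$ has $F(\sigma)\in[\frac12,1]$, and hence $\varphi(\sigma)\in[0.3,0.7]$.

Whichever $\sigma$ is chosen, it has $e^{-F(\sigma)}\in[\frac14,\frac34]$. Therefore $-\log\varphi(\sigma)=F(\sigma)\pm O(\eta)=(1\pm O(\eta))F(\sigma)$. Divide by $\sigma$ and apply \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Apply Lemma~\ref{lem:signed} to $A$ with $\eta$ a small constant times $\eps/\log m$, and note that $H+\Lambda=O(\log m)$.
\end{proof}

\section{Multiplicative Approximation of Shannon Entropy}

The error $O(\eta\Lambda)$ in Lemma~\ref{lem:signed} is too large when $H$ is tiny. After one coordinate is removed, the chain rule multiplies this error by the remaining mass, which is at most $2H$.

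\subsection{Finding a Heavy Element}\label{sec:heavy}

Identify the indices with strings of $\log_2n$ bits. For each position, keep the sum of the $A_i$ whose index has a $0$ there and the sum of those whose index has a $1$. Define an index $j$ by choosing, in each position, the bit whose sum is larger in absolute value, with ties going to $0$. If one coordinate carries more than half of $\norm A$, the triangle inequality shows that its side wins every comparison, so it is $j$. Put
\[
R=\norm A-|A_j|\qquad\text{and}\qquad\delta=R/\norm A.
\]
Let $p=\max_i|A_i|/\norm A$, so that $H\ge\log(1/p)\ge1-p$. If $p>1/2$ then $\delta=1-p$, and otherwise $H\ge1/2$. In both cases
\begin{equation}\label{eq:delta}
\delta\le2H.
\end{equation}

To estimate $A_j$, hash the indices uniformly into $w=O(1/\eta)$ buckets, where $w\ge20/\eta$ is a power of two, and keep the sum in each bucket. Let $v$ be the sum in the bucket of $j$. As $j$ depends only on $A$, we have $\E|v-A_j|\le R/w$. By Markov's inequality, with probability at least $19/20$,
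\begin{equation}\label{eq:v}
|v-A_j|\le\eta R.
\end{equation}

\subsection{Applying the Chain Rule}

\begin{algo}
\begin{enumerate}
\item Maintain the counters of Section~\ref{sec:heavy} and, independently, those of Algorithm~\ref{alg:signed}.
\item At the end of the stream compute $j$ and $v$, and feed the update $A_j\leftarrow A_j-v$ to Algorithm~\ref{alg:signed}. It now holds a sketch of $B=A-ve_j$. Let $\tM$ and $\tH$ be its outputs.
\item Return $h(\tdelta)+\tdelta\tH$, where $\tdelta=\tM/(\tM+|v|)$.
\end{enumerate}
\caption{Multiplicative approximation of entropy.}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
If $R=0$, then $B=0$ and the output is $0=H$. Suppose $R>0$. The vector $B$ is independent of the coefficients of Algorithm~\ref{alg:signed}, so with probability at least $17/20$ both \eqref{eq:v} and the conclusion of Lemma~\ref{lem:signed} hold.

The vectors $A$ and $B$ agree outside coordinate $j$; let $G$ be the entropy of this common part. By \eqref{eq:v}, coordinate $j$ carries a fraction $\theta\le\eta$ of $\norm B$. The chain rule \eqref{eq:chain} gives
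\[
H=h(\delta)+\delta G\qquad\text{and}\qquad H(B)=h(\theta)+(1-\theta)G.
\]
Since $h(\theta)\le\eta\log(e/\eta)\le\eta\Lambda$, Lemma~\ref{lem:signed} yields $\tH=G\pm O(\eta)(G+\Lambda)$. Also $\tM=(1\pm O(\eta))R$ and $|v|=|A_j|\pm\eta R$, so $\tdelta=(1\pm O(\eta))\delta$. Using \eqref{eq:h} for the first bound below, we obtain
\[
|h(\tdelta)-h(\delta)|=O(\eta\delta)\big(\log(1/\delta)+\Lambda\big)
\qquad\text{and}\qquad
|\tdelta\tH-\delta G|=O(\eta\delta)(G+\Lambda).
\]
Now $\delta\log(1/\delta)+\delta G\le H$, and $\delta\le2H$ by \eqref{eq:delta}. The total error is therefore $O(\eta\Lambda)H$. This is at most $\eps H$ when $\eta$ is a small constant times $\eps/(\log(1/\eps)+\log\log m)$. The number of counters is $O(\eta^{-2}\log\log m+\log n)$.
\end{proof}

\section{Future Research}

Each coefficient is a sum of about $1/\eta$ terms, and we have made no attempt to reduce the update time. It would also be good to know whether bounded independence suffices here, as it does for moments~\cite{KNW}, and whether the $O(\log n)$ words spent on locating the heavy element can be saved.

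\appendix
\section{Proofs}

\subsection{Finite Precision}\label{app:bits}

Generate all coefficients from independent uniform variables $W\in(0,1)$, using $E=-\log W$, $U=KW$ and $C=\cot(\pi W)$. Take $N$ to be the number of partial sums of a fresh sequence of exponentials that are at most $K$. There are $T=m^{O(1)}$ coefficients. Let $Q$ be a sufficiently large fixed power of $m$, and allot $4Q$ uniforms to each coefficient. With probability $1-O(TK/Q)\ge19/20$, every $N$ is at most $Q$, no partial sum is within $1/Q$ of $K$, and every allotted uniform lies in $[Q^{-2},1-Q^{-2}]$.

On this event, the functions above and their products and quotients in the coefficients have values and derivatives bounded by $Q^{O(1)}$. So we may read $O(\log m)$ bits of each uniform and sum term by term in $O(\log m)$-bit fixed-point arithmetic. This gives the correct $N$, and each coefficient to within $\eta$. If a computation overflows, we use the coefficient $0$. The sketch is still exactly linear, and each counter fits in a word.

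Rounding moves each counter of a vector $B$ by at most $\eta\norm B$. It therefore moves $\tM$ by at most $\eta\norm B$, each cosine by $O(\eta)$, and each $e^{-Y_r/M}$ by a factor between $e^{-\eta}$ and $e^\eta$. This changes only the constants in the proofs. The final formulas need only absolute precision $m^{-O(1)}$, because $e^{-F(1)}\ge1/(enK)$, $\sigma\ge1/(8L)$, and $H\ge1/m$ whenever $H\ne0$. The success probability is now at least $4/5$.

\subsection{Removing the Random Oracle}\label{app:prg}

We follow Indyk's argument~\cite{Indyk}.

\begin{fact}[Nisan \cite{Nisan}]
For $s\ge\log_2\ell$ there is a generator, computable in space $O(s\log\ell)$, that stretches $O(s\log\ell)$ random bits to $\ell$ bits. Using its output in place of uniform bits changes the acceptance probability of any read-once branching program of width $2^s$ that reads them in order by at most $2^{-s}$.
\end{fact}

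Our algorithms use $\ell=m^{O(1)}$ oracle bits, which we arrange coordinate by coordinate. The counters depend on the stream only through $A$. Hence a branching program with $A$ built in can read the bits once and accumulate the counters. For part~(c) it also saves the coefficients and the bucket of coordinate $j$, which is determined by $A$. It accepts if the resulting estimate is accurate. Its memory $s$ is within a constant factor of the size of the sketch. A seed of $O(s\log m)$ bits thus replaces the oracle, and the success probability stays above $3/4$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Convergence of R\'enyi Entropy}\label{app:renyi}

\begin{lemma}
Let $x$ be a distribution with entropy $H$ whose positive entries are at least $1/m$. For $a>0$, the R\'enyi entropy $H_{1+a}=-a^{-1}\log\sum_ix_i^{1+a}$ satisfies $(1-\frac a2\log m)H\le H_{1+a}\le H$.
\end{lemma}

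\begin{proof}
Draw $I$ from $x$ and let $Z=\log(1/x_I)\in[0,\log m]$. Then $\E Z=H$ and $aH_{1+a}=-\log\E e^{-aZ}$. Jensen's inequality gives the upper bound. For the lower bound,
\[
-\log\E e^{-aZ}\ge\E\big(1-e^{-aZ}\big)\ge aH-\tfrac{a^2}2\E Z^2\ge aH\big(1-\tfrac a2\log m\big).\qedhere
\]
\end{proof}

For $0<\eps<1$, it follows that $H_{1+a}\le H\le(1+\eps)H_{1+a}$ whenever $a\le\eps/\log m$, and that $0\le H-H_{1+a}\le\eps$ whenever $a\le\eps/(\log n\log m)$. These ranges contain the values of $a$ in~\cite[Theorem~3.1]{HNO}.

\end{document}
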